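# A short proof of loss of regularity in the $K(m,n)$ equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zilburg and Rosenau proved that a strong solution of $u_t+(u^m)_x+(u^n)_{xxx}=0$, $m,n\ge2$, with nonnegative, nontrivial, compactly supported data has an explicitly bounded lifespan. Their proof rests on two separate integral estimates, one confining the support and one preserving the sign. We obtain both facts at once by examining a single maximum point, using only the chain rule and Taylor's formula. The hypotheses and the bound are unchanged.

## 1. The theorem

Let $m,n\ge 2$ be real, and let $X$ be the line $\mathbb R$ or the circle $\mathbb R/L\mathbb Z$. The $K(m,n)$ equation of Rosenau and Hyman [7] is

$$u_t+(u^m)_x+(u^n)_{xxx}=0,\qquad u(\cdot,0)=u_0. \tag{1}$$

For a non-integer exponent $p\in\{m,n\}$, one may read $u^p$ as either $|u|^p$ or $|u|^{p-1}u$. Then $u^{p-j}$ stands for $u^p/u^j$. The proof covers both conventions.

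Following [8, Definition 1], a *strong solution* on $[0,T]$ is a function

$$u\in C([0,T];L^1(X))\cap C([0,T];W^{3,\infty}(X)),\qquad u_t(\cdot,t)\in L^1(X)\quad(0<t\le T),$$

that satisfies (1) almost everywhere. As usual, derivatives are weak derivatives.

**Theorem** (Zilburg–Rosenau [8, Theorem 1]). *Let $u$ be a strong solution of (1) on $[0,T]$, with $u_0$ nonnegative, nontrivial and compactly supported. Let $[x_0,x_1]$ be the smallest interval containing the support of $u_0$, where $0<x_0<x_1<L$ in the periodic case. Put $d=x_1-x_0$ and $M=\int u_0\,dx$. Then*

$$T\le \frac{dM-\int_0^d x\,u_0(x+x_0)\,dx}{M^m d^{\,1-m}}. \tag{2}$$

### Previous work

The only proof of the theorem that I know is the original one. It has three parts.

1. *Confinement* [8, Lemma 1]. An $L^2$ energy estimate on intervals where $u_0=0$ is closed using two Gagliardo–Nirenberg inequalities (for $\|u_x\|_{L^3}$ and $\|u_{xx}\|_{L^6}$), a three-factor Hölder inequality and Grönwall's lemma.
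2. *Nonnegativity* [8, Lemma 2]. The conservation law for $\int u^{n+1}$ is established for the negative part of $u$, which requires a discussion of regularity at the zeros of $u$. This extends a result of de Frutos, López-Marcos and Sanz-Serna [3].
3. *The first moment.* The centre of mass moves to the right at a speed bounded below, but cannot pass $x_1$.

The third part is a short computation. The difficulty lies in the first two.

There are several related results. Ambrose and Wright [1] proved that the measure of the support and nonnegativity are preserved by sufficiently smooth solutions of equations in which each term has $u$ or $u_x$ as a factor. As noted in [8], this does not keep the support from moving. For $n=2$, Jeong and Oh [5, Lemma 3.1] preserve the zeros and sign of solutions of class $C^{3,\alpha}$ whose data are positive inside an interval and vanish to at least third order at its ends. Germain, Harrop-Griffiths and Marzuola [4, §5] adapt the argument of [8] to a Hamiltonian variant of (1).

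### What is new

The contribution is a simpler proof. Parts 1 and 2 are replaced by one pointwise argument. Confinement and nonnegativity together say that $u$ vanishes on a certain closed set, and we maximize $e^{-\lambda t}|u|$ over that set.

This removes the energy estimate, both Gagliardo–Nirenberg inequalities, Grönwall's lemma and the second conservation law. It also removes the analysis at the zeros of $u$, because the argument uses the equation only near one point where $u\ne0$.

The individual ingredients are classical. Following a spatial extremum, where $u_x$ drops out, is a standard device (see for example [2]), and the role of the factors $u$ and $u_x$ in positivity is from [1]. Bounding derivatives by evaluating a Taylor polynomial goes back to Landau [6]. The closing moment computation is that of [8]. No result from these papers is assumed.

## 2. The proof

By the definition of a strong solution, $u,u_x,u_{xx}$ are continuous on $X\times[0,T]$, and there is a constant $K$ with $\|\partial_x^ju(\cdot,t)\|_\infty\le K$ for all $t$ and $0\le j\le3$. On the line, $u\to0$ as $|x|\to\infty$, uniformly in $t$. Indeed, each $u(\cdot,t)$ is integrable and Lipschitz, and depends continuously on $t\in[0,T]$ in the supremum norm.

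On the open set where $u\neq0$, the chain rule turns (1) into

$$-u_t=mu^{m-1}u_x+nu^{n-1}u_{xxx}+3n(n-1)u^{n-2}u_xu_{xx}+n(n-1)(n-2)u^{n-3}u_x^3 .$$

Divide by $u$. Since $|u|^{m-2}$ and $|u|^{n-2}$ are bounded, there is $C=C(m,n,K)$ such that, almost everywhere on this set,

$$\partial_t\log|u|\le C\,Q,\qquad Q:=1+\frac{|u_xu_{xx}|}{|u|}+\frac{|u_x|^3}{u^2}. \tag{3}$$

**Lemma.** *For all $t\in[0,T]$, $u(\cdot,t)$ is nonnegative and vanishes on $Z:=X\setminus(x_0,x_1)$.*

*Proof.* Choose $\ell\in(0,1]$ so that every point of $Z$ is an endpoint of an interval of length $\ell$ contained in $Z$. (On the circle, take $\ell\le (L-d)/2$.) Put $A=1+4000K/\ell^3$ and $\lambda=CA+1$.

The lemma says that $u$ vanishes on the closed set

$$B=\{(x,t)\in X\times[0,T]:\ x\in Z\ \text{ or }\ u(x,t)\le0\}.$$

This holds at $t=0$. If the lemma fails, then $e^{-\lambda t}|u|$ attains a positive maximum over $B$ at a point $(\xi,\tau)$ with $\tau>0$. We claim that $Q(\xi,\tau)<A$.

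*Case $\xi\notin Z$.* Then $u(\xi,\tau)<0$, so all nearby points belong to $B$. Hence $u_x(\xi,\tau)=0$ and $Q(\xi,\tau)=1$.

*Case $\xi\in Z$.* Let $N=|u(\xi,\tau)|\le K$. Take $h=\pm\ell(N/K)^{1/3}$, with the sign chosen so that the segment from $\xi$ to $\xi+h$ lies in $Z$. By maximality, $|u(\cdot,\tau)|\le N$ on this segment. By Taylor's formula, the polynomial

$$p(s)=sh\,u_x(\xi,\tau)+\tfrac12s^2h^2\,u_{xx}(\xi,\tau)$$

satisfies $|p(s)|\le 2N+K|h|^3/6\le3N$ for $0\le s\le1$. Hence, at $(\xi,\tau)$,

$$|hu_x|=|4p(\tfrac12)-p(1)|\le15N,\qquad |h^2u_{xx}|=|4p(1)-8p(\tfrac12)|\le36N .$$

So $Q(\xi,\tau)\le1+(15\cdot36+15^3)N/|h|^3=1+3915K/\ell^3<A$, as claimed.

By continuity, $u$ keeps its strict sign and $Q<A$ on a neighbourhood of $(\xi,\tau)$ in $X\times[0,T]$. There, by (3), the continuous function $w=\log(e^{-\lambda t}|u|)$ satisfies $w_t\le-1$ almost everywhere. Thus, for $t$ slightly less than $\tau$,

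$$w(x,t)\ge w(x,\tau)+(\tau-t)$$

for almost every $x$ near $\xi$, and by continuity also for $x=\xi$. But $(\xi,t)\in B$, since either $\xi\in Z$ or $u(\xi,t)<0$. This contradicts maximality. ∎

*Proof of the theorem.* For smooth, compactly supported $\varphi(x)$, equation (1) gives

$$\frac{d}{dt}\int\varphi\,u\,dx=\int\big(\varphi'u^m+\varphi'''u^n\big)\,dx .$$

By the lemma, $u\ge0$ and only $[x_0,x_1]$ contributes to these integrals. Taking $\varphi=1$ on that interval gives $\int u\,dx=M$ for all $t$. Taking $\varphi=x_1-x$ there and using Jensen's inequality gives

$$\frac{d}{dt}\int_{x_0}^{x_1}(x_1-x)\,u\,dx=-\int_{x_0}^{x_1}u^m\,dx\le-M^md^{\,1-m}.$$

The integral on the left is still nonnegative at time $T$. Therefore

$$T\,M^md^{\,1-m}\le\int_{x_0}^{x_1}(x_1-x)\,u_0\,dx=dM-\int_0^dx\,u_0(x+x_0)\,dx,$$

which is (2). ∎

## 3. Two remarks

Neither remark is needed for the theorem.

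**Other equations.** The lemma uses the equation only through (3). It therefore holds, with the same proof, for strong solutions of the ${\cal C}_1(m,a,b)$ equations

$$u_t+(u^m)_x+\tfrac1b\big[u^a(u^b)_{xx}\big]_x=0,\qquad a\ge0,\quad m,b\ge2,$$

which expand into the same four monomials with $n=a+b$. In particular, the hypothesis $b+1-a\ge2$ in [8, Lemma 2] is unnecessary for such data.

**Integer exponents.** When $m$ and $n$ are integers, the lemma can be proved without even the Taylor step. Write (1) as $u_t+Vu_x=-Wu$, where

$$V=mu^{m-1}+3n(n-1)u^{n-2}u_{xx}+n(n-1)(n-2)u^{n-3}u_x^2,\qquad W=nu^{n-2}u_{xxx},$$

and the last term of $V$ is absent if $n=2$. Then $W$ is bounded, and $V$ is bounded, continuous and uniformly Lipschitz in $x$. So $u$ is Lipschitz in $(x,t)$, and the flow $\Phi_t$ of $V$ defines a bi-Lipschitz change of variables $(y,t)\mapsto(\Phi_t(y),t)$. The chain rule gives, for almost every $y$,

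$$u(\Phi_t(y),t)=u_0(y)\exp\Big(-\int_0^tW(\Phi_s(y),s)\,ds\Big).$$

By continuity, $u\ge0$, and $u(\cdot,t)$ vanishes on the open set $\Phi_t(X\setminus[x_0,x_1])$. Hence $V(\cdot,t)$ vanishes there too. So $\Phi_t(y)=y$ for $y\notin[x_0,x_1]$, and the lemma follows.

For non-integer $n<4$ the field $V$ need not be Lipschitz. The proof in Section 2 treats all real $m,n\ge2$ together.
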